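# Countable reals in sheaves on a locale

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer and Hanson constructed a topos in which the Dedekind reals are countable. We give a short proof that such a topos exists, using no computability theory and no realizability. It rests on Brouwer's fixed-point theorem in finite dimensions and on the fact that there are only continuum many Borel sets. The conclusion is also stronger: the topos consists of the sheaves on a locale.

## 1. Introduction

### Previous results

Cantor's proof that the real numbers are uncountable needs excluded middle or countable choice. Blechschmidt and Hutzler [3] showed that the MacNeille reals are uncountable without either principle. For the Dedekind reals, Bauer and Hanson [1, Theorem 6.4] showed that no such proof is possible: *there is a non-degenerate topos with an epimorphism from the natural numbers onto the Dedekind reals.*

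Their proof, the only one we know of, has four stages.

1. It constructs Miller's non-diagonalizable sequence [11], using oracle machines and an infinite-dimensional form of Kakutani's fixed-point theorem.
2. It develops parameterized partial combinatory algebras.
3. It builds a new realizability tripos and its topos.
4. It computes the Dedekind reals in that topos and shows that Miller's sequence enumerates them.

### What is new

We work in ZFC. A *frame* is a complete lattice in which finite meets distribute over arbitrary joins.

**Theorem.** *There is a frame $H$ with $\bot\ne\top$ such that the topos $\mathrm{Sh}(H)$ has an epimorphism $\mathsf N\to\mathsf R$ from its natural numbers object onto its object of Dedekind reals.*

This gives the existence theorem of Bauer and Hanson with a different topos, which is moreover a localic Grothendieck topos. To our knowledge, no Grothendieck example was known.

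The proof occupies Sections 2–4. Stage 1 above is replaced by one elementary fixed-point lemma. Stages 2 and 3 are replaced by a lattice of Borel sets modulo negligible sets, and stage 4 by a few lines about cuts. No result of [1] or [11] is used. Section 5 recovers the countability of the Hilbert cube and deduces a model of intuitionistic set theory.

The idea is as follows. Every real of the topos will be given locally by a *name*, and there are only continuum many names. For any list $p$ of names, the fixed-point lemma provides a sequence $e$ whose $n$th term is the value of the $n$th name, even though that value may depend on $p$ and $e$. No list contains every name, but each name occurs in "almost every" list, and this is enough for an epimorphism of sheaves.

**Credit.** Defeating diagonalization by a fixed point is Miller's idea, and Lemma 1 is a purely topological form of his argument [11, Theorem 6.3]. Using that idea to enumerate the reals of a topos is due to Bauer and Hanson. The list $p$ plays the role of the generic enumeration familiar from locale theory [7, §C1.2]. Frames of $\sigma$-ideals are standard [4, 10], and Lemma 3 is a case of the known fact that cozero elements of a Lindelöf frame are Lindelöf. We prove all three lemmas in full.

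### Background on sheaves

We use two textbook facts, valid for every frame $H$; see [9, §§III.7, VI.8] and [7, §D4.7].

**(S1)** The topos $\mathrm{Sh}(H)$ is non-degenerate if $\bot\neq\top$. Its natural numbers object is $\mathsf N=\coprod_{n\in\mathbb N}1$, so a morphism $\mathsf N\to F$ is a sequence $(s_n)$ of global sections of $F$. It is an epimorphism if, for all $w\in H$ and $x\in F(w)$, the element $w$ is a join of elements $v$ such that $x|_v=s_n|_v$ for some $n$.

**(S2)** A section of $\mathsf R$ over $w\in H$ is a *cut over $w$*. This is a family $(L_q,U_q)_{q\in\mathbb Q}$ of elements below $w$ such that

- (D1) $\bigvee_q L_q=w=\bigvee_q U_q$;
- (D2) $L_q=\bigvee_{r>q}L_r$ and $U_q=\bigvee_{r<q}U_r$;
- (D3) $L_q\wedge U_r=\bot$ for $r\le q$;
- (D4) $L_q\vee U_r=w$ for $q<r$.

Restriction to $v\le w$ is given by meet with $v$.

Here $L_q$ and $U_q$ are the truth values of $q<x$ and $x<q$. Conditions (D1)–(D4) are the four axioms of a Dedekind cut used in [1, Definition 5.1], read in $H$. Throughout, $q$ and $r$ range over $\mathbb Q$.

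## 2. A fixed-point lemma

Let $K=\prod_{n\in\mathbb N}[-n,n]$. This space is compact and metrizable. Fix a compatible metric $d$.

**Lemma 1.** *For each $n$, let $D_n$ be any subset of $K$ and let $g_n\colon D_n\to[-n,n]$ be continuous. Then there is $e\in K$ such that $e_n=g_n(e)$ for every $n$ with $e\in D_n$.*

*Proof.* Replacing any empty function by the zero function on $K$, we may assume that each $D_n$ is nonempty. For $n\in\mathbb N$ and $k\ge1$, the open sets
$$O_y=\{x\in K: d(x,y)<d(x,D_n)+1/k\},\qquad y\in D_n,$$
cover $K$. Take a finite subcover and a partition of unity $(\varphi_y)$ subordinate to it. Then
$$g_{n,k}(x)=\sum_y\varphi_y(x)\,g_n(y)$$
defines a continuous map $K\to[-n,n]$.

Apply Brouwer's theorem to the self-map
$$x\mapsto\bigl(g_{0,k}(x),\dots,g_{k,k}(x),0,0,\dots\bigr)$$
of the finite-dimensional box $\{x\in K: x_n=0\text{ for }n>k\}$. It gives a point $x^k$ with $x^k_n=g_{n,k}(x^k)$ for all $n\le k$. Some subsequence of $(x^k)$ converges to a point $e\in K$.

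Suppose $e\in D_n$. Then $d(x^k,D_n)\le d(x^k,e)$. So for $k\ge n$, the number $x^k_n$ is a convex combination of values $g_n(y)$ at points $y\in D_n$ with
$$d(y,e)<2\,d(x^k,e)+1/k.$$
This bound tends to $0$ along the subsequence. Since $g_n$ is continuous at $e$, we get $e_n=g_n(e)$. ∎

## 3. The frame

### Names

Let $X=\mathbb R^{\mathbb N}\times K$, and write its points as $z=(p,e)$. Let $B$ be the family of Borel sets $b\subseteq X$ such that, for every $p$, the set $\{e:(p,e)\in b\}$ is open in $K$. It contains $\emptyset$ and $X$, and it is closed under finite intersections and countable unions.

A *name* is any family $(l_q,u_q)_{q\in\mathbb Q}$ of members of $B$. It *has value $t\in\mathbb R$ at $z$* if, for all $q$,
$$z\in l_q\iff q<t,\qquad\qquad z\in u_q\iff t<q. \tag{1}$$
A name has at most one value at each point.

The space $X$ is separable and metrizable, so it has at most $2^{\aleph_0}$ Borel sets. Hence there are at most $(2^{\aleph_0})^{\aleph_0}=2^{\aleph_0}$ names, and we can fix a surjection from $\mathbb R$ onto the set of names. Write $f_\lambda(z)$ for the value at $z$, if there is one, of the name with index $\lambda\in\mathbb R$.

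For fixed $p$, the partial function $e\mapsto f_\lambda(p,e)$ is continuous on its domain. Indeed, by (1), the preimage of an interval $(q,r)$ is the intersection of the domain with the open set $\{e:(p,e)\in l_q\cap u_r\}$.

### Almost everywhere

Call $z=(p,e)$ *good* if, for every $n$,
$$f_{p_n}(z)\text{ is defined and lies in }[-n,n]\quad\Longrightarrow\quad e_n=f_{p_n}(z).$$
For a countable set $C\subseteq\mathbb R$, put
$$Z_C=\{(p,e)\text{ good}:\text{ each }\lambda\in C\text{ occurs infinitely often in }p\}.$$

**Lemma 2.** *Every $Z_C$ is nonempty.*

*Proof.* Choose $p$ in which each member of $C$ occurs infinitely often. Let $g_n$ be the function $e\mapsto f_{p_n}(p,e)$, restricted to the set where it is defined and lies in $[-n,n]$. Lemma 1 gives $e$ such that $(p,e)$ is good. ∎

Say that a property of points of $X$ holds *almost everywhere* (a.e.) if it holds throughout some $Z_C$. Since $\bigcap_k Z_{C_k}=Z_{\bigcup_k C_k}$, countably many properties that each hold a.e. hold simultaneously a.e.

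For $a,b\in B$, write $a\preceq b$ if the implication $z\in a\Rightarrow z\in b$ holds a.e. This is a preorder, and Lemma 2 says that $X\not\preceq\emptyset$.

### Ideals

A *$\sigma$-ideal* is a subset of $B$ that contains $\emptyset$, is closed under countable unions, and is downward closed under $\preceq$. **Let $H$ be the set of $\sigma$-ideals, ordered by inclusion.**

Meets in $H$ are intersections, and joins are given by
$$\bigvee_i J_i=\Bigl\{b\in B:\ b\preceq\bigcup_k c_k\text{ for some countable family of sets }c_k\in\bigcup_iJ_i\Bigr\}. \tag{2}$$
If $b$ is as in (2) and also belongs to a $\sigma$-ideal $I$, then $b\preceq\bigcup_k(b\cap c_k)$ shows that $b\in\bigvee_i(I\wedge J_i)$. Thus $H$ is a frame.

For $a\in B$, let $[a]=\{b\in B:b\preceq a\}\in H$. Then $[a]=[b]$ exactly when $a$ and $b$ agree a.e., and
$$[\emptyset]=\bot,\qquad [X]=\top,\qquad [a\cap b]=[a]\wedge[b],\qquad \Bigl[\bigcup_{k\in\mathbb N}a_k\Bigr]=\bigvee_{k\in\mathbb N}[a_k]. \tag{3}$$
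In particular, $\bot\ne\top$. Every $I\in H$ is the join of the elements $[a]$ with $a\in I$.

## 4. The enumeration

**Lemma 3.** *Let $a\in B$, and let $(L_q,U_q)_q$ be a cut over $[a]$. There is a name $(l_q,u_q)_q$ with $L_q=[l_q]$ and $U_q=[u_q]$ for all $q$. This name has a value at almost every point of $a$.*

*Proof.* Let $q<r$. By (D4) and (2), there is $b_{q,r}\in L_q$ with $[a]\le[b_{q,r}]\vee U_r$. Taking the meet with $L_r$ and using (D3) gives
$$L_r\le[b_{q,r}]\le L_q.$$
Now take the join over $r>q$. By (D2) and (3), we obtain $L_q=[l_q]$, where $l_q=\bigcup_{r>q}b_{q,r}$. The argument for $U_q$ is symmetric.

By (3), conditions (D1)–(D4) now become countably many equations between sets, each valid a.e. They therefore hold simultaneously a.e. At any $z\in a$ where they all hold, the pair $(\{q:z\in l_q\},\{q:z\in u_q\})$ is an ordinary Dedekind cut. The real number it defines satisfies (1). ∎

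*Proof of the Theorem.* The sets $\{(p,e):q<e_n\}$ and $\{(p,e):e_n<q\}$ belong to $B$. By (3),
$$\varepsilon_n=\bigl([\{q<e_n\}],\,[\{e_n<q\}]\bigr)_{q\in\mathbb Q}$$
is a cut over $\top$. We use (S1) to show that $(\varepsilon_n)_n\colon\mathsf N\to\mathsf R$ is an epimorphism. Every element of $H$ is a join of elements $[a]$, so it suffices to consider a cut $x$ over some $[a]$.

Let $(l_q,u_q)_q$ be the name that Lemma 3 gives for $x$, and let $\lambda$ be an index of it. Put
$$a_n=a\cap l_{-n}\cap u_n\cap\{(p,e):p_n=\lambda\}.$$
The last set is closed and imposes no condition on $e$, so $a_n\in B$.

Almost every $z=(p,e)\in a$ lies in $Z_{\{\lambda\}}$ and is such that $t=f_\lambda(z)$ is defined. For these $z$ we have two facts.

1. Since $\lambda$ occurs infinitely often in $p$, there is $n>|t|$ with $p_n=\lambda$. By (1), $z\in a_n$ for this $n$.
2. For any $n$ with $z\in a_n$, we have $p_n=\lambda$ and $|t|<n$. Since $z$ is good, $e_n=t$. So $z\in l_q\iff q<e_n$ and $z\in u_q\iff e_n<q$, for all $q$.

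The first fact gives $[a]=\bigvee_n[a_n]$. The second gives $x|_{[a_n]}=\varepsilon_n|_{[a_n]}$ for every $n$. This is the condition in (S1). ∎

## 5. Two supplements

Neither supplement is needed for the Theorem.

### The Hilbert cube

In the topos of Bauer and Hanson the Hilbert cube is also countable, and hence Brouwer's theorem holds for arbitrary maps [1, Theorems 6.7 and 7.1]. A small change in the meaning of "a.e." gives the same here.

**Proposition 4.** *There is a frame $H'$ with $\bot\neq\top$ such that $\mathrm{Sh}(H')$ has epimorphisms $\mathsf N\to\mathsf R$ and $\mathsf N\to[0,1]^{\mathsf N}$. Internally, every self-map of $[0,1]^{\mathsf N}$, or of $[0,1]^k$ with $k\ge1$, has a fixed point.*

*Proof.* Fix an injection $\langle\cdot,\cdot\rangle\colon\mathbb N^2\to\mathbb N\setminus\{0\}$, and call $(p_{\langle m,i\rangle})_{i\in\mathbb N}$ the $m$th *row* of $p$. For countable $\Gamma\subseteq\mathbb R^{\mathbb N}$, let $Z'_\Gamma$ be the set of good $(p,e)$ such that every member of $\Gamma$ is a row of $p$.

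These sets are nonempty by the proof of Lemma 2, and they are closed under countable intersections. Every $Z_C$ contains one of them: let $\Gamma$ consist of the constant sequences with values in $C$. So if we define "a.e." using the sets $Z'_\Gamma$, Sections 3 and 4 apply unchanged. They give a frame $H'$ with $\bot\ne\top$ and an epimorphism $(\varepsilon_n)_n\colon\mathsf N\to\mathsf R$.

Define global sections of $[0,1]^{\mathsf N}$ by
$$h_m=\bigl(\max(0,\min(1,\varepsilon_{\langle m,i\rangle}))\bigr)_{i\in\mathbb N}.$$
A section of $[0,1]^{\mathsf N}$ over $[a]$ is a sequence $(x_i)$ of cuts over $[a]$, each with $U_0=L_1=\bot$. Let $\gamma_i$ be an index of the name that Lemma 3 gives for $x_i$. At almost every $z\in a$, all the values $f_{\gamma_i}(z)$ are defined and lie in $[0,1]$.

The sets
$$a_m=\{(p,e)\in a:\text{ the }m\text{th row of }p\text{ is }(\gamma_i)_i\}$$
belong to $B$, and $[a]=\bigvee_m[a_m]$. By goodness, $e_{\langle m,i\rangle}=f_{\gamma_i}(z)$ for all $i$ at almost every $z\in a_m$. Hence $(x_i)$ agrees with $h_m$ over $[a_m]$, and $(h_m)_m$ is an epimorphism by (S1).

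The last claim is Lawvere's argument [8], as in [1]. Let $Y$ be one of the cubes in the statement. Since $Y^{\mathsf N}\cong[0,1]^{\mathsf N}$, there is an epimorphism $s\colon\mathsf N\to Y^{\mathsf N}$. Reasoning internally, for any $F\colon Y\to Y$ there is $m$ with $s(m)=(i\mapsto F(s(i)(i)))$. Then $s(m)(m)$ is a fixed point of $F$. ∎

We make no claim about the other properties that [1] establishes for its particular topos.

### Set theory

Bauer and Hanson expect, but do not verify, that their construction yields a model of intuitionistic material set theory [1, footnote 1]. For localic toposes this step is standard. For every frame $H$, the Heyting-valued universe $V^{(H)}$ is a model of intuitionistic Zermelo–Fraenkel set theory IZF [6], and its category of sets is equivalent to $\mathrm{Sh}(H)$; see [5] and [2, Appendix]. An equivalence of toposes preserves $\mathsf N$, $\mathsf R$ and epimorphisms. The Theorem therefore gives the following.

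**Corollary 5.** *If ZFC is consistent, then so is IZF together with the statement that there is a surjection from $\omega$ onto the Dedekind reals.*
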